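\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1}\ }

\title{Broadband quasistatic passive cloaking: a complete characterization of the attainable near-field responses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sum rules show that a passive cloak cannot hide a dielectric object on a frequency interval. They leave open whether further limitations exist, and what a passive cloak is able to do. We answer both questions in the three-dimensional quasistatic regime, for the class of all local passive linear media, magnetoelectric coupling included. The obstacle is any passive body, possibly dispersive and lossy, and the cloak lies in any prescribed connected region. We prove that a frequency-dependent Dirichlet-to-Neumann (DtN) map can be approximated by cloaks if and only if it satisfies a Pick matrix inequality expressing the conservation of energy. The set of attainable responses is therefore convex, and the associated semidefinite bounds are exact. When a non-dispersive obstacle is surrounded by the cloak, the inequality reduces to the Herglotz property found by Cassier, Milton and Welters. That property is thus sufficient as well as necessary, and the approximation is uniform on real frequency intervals. Isotropic chiral media of arbitrarily small volume realize every attainable reciprocal response. As an application we obtain the exact criterion for broadband invisibility in a dielectric host. For a ball the threshold is the Maxwell Garnett permittivity, and reciprocal cloaks cannot reach it without magnetoelectric coupling.
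\end{abstract}

\noindent{\bf Keywords:} Invisibility, passive cloaking, quasistatics, Dirichlet-to-Neumann operators, Herglotz functions, Nevanlinna--Pick interpolation, network synthesis, chiral media.

\tableofcontents

\section{Introduction}

\subsection{Motivations and state of the art}

A passive cloak can be perfect at one frequency, but causality prevents this on a frequency interval \cite{PSS,Mil}. Much work has gone into making the obstruction quantitative. One approach uses analyticity and sum rules \cite{BLG,Has,MA,CM}. Another computes bounds for a prescribed material from semidefinite relaxations of power conservation \cite{KM,Chao,Str}. In the quasistatic near-field regime, Cassier, Milton and Welters \cite{CMW} compared the DtN map of a cloaked dielectric with that of the vacuum. They showed that the difference, multiplied by the frequency, is a Herglotz function, and deduced a lower bound on the cloaking error over any interval.

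All these results are necessary conditions. They do not say whether the constraints used are the only ones, so they do not determine what the best device achieves. The underlying problem, mentioned in \cite{CWM} for multiphase bodies, is to describe \emph{all} the DtN maps of passive bodies as functions of the frequency.

The closest known results concern static problems or discrete systems. Camar-Eddine and Seppecher determined the closure of the sets of static diffusion and elasticity functionals \cite{CES1,CES2}, and nonlocal limits for two coupled static potentials are studied in \cite{CEM}. Milton and Seppecher characterized the responses of networks at one frequency \cite{MS}. Guevara Vasquez, Milton and Onofrei characterized those of mass--spring networks at all frequencies \cite{GMO}. In circuit theory, every rational passive multiport can be synthesized once ideal transformers and gyrators are allowed \cite{Tel,YT,Bel}, and the responses obtainable from a fixed load are described by interpolation theory \cite{You,Hel}.

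A cloak differs from such a circuit in three ways. It is a local material confined to a given region. The obstacle and the vacuum stay in place and store energy. Finally, a dielectric obeys a maximum principle at imaginary frequencies, which an ideal transformer violates. We show that, for general local passive media, the only resulting restriction is the energy taken up by the obstacle and the vacuum.

\subsection{Synopsis of the main results}

Let $\Omega\subset\R^3$ be a bounded domain containing a fixed passive body, and let $D\subset\Omega$ be an empty connected region in which a cloak may be placed. The observer imposes the electric and magnetic potentials on $\partial\Omega$ and measures the normal fluxes. We write $\Lambda_b$ for the DtN map without cloak. A function $\Lambda$ of the frequency in the upper half-plane is \emph{attainable} if any finite set of its matrix elements can be reproduced, to any accuracy, by one passive cloak.

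Our first result covers every passive obstacle (see Theorem \ref{thm.main} for the precise statement).

\begin{Thm}
A function $\Lambda$ is attainable if and only if it obeys the reality principle and passes the Pick test of Definition \ref{def.pick}. The set of attainable functions is convex. Isotropic cloaks of arbitrarily small volume suffice. They can be taken reciprocal when the obstacle and $\Lambda$ are reciprocal.
\end{Thm}

The test requires that the energy supplied by the observer cover the energy taken up by the uncloaked body. It is a convex matrix inequality. Optimizing over all geometries and all dispersion laws thus becomes an optimization over an explicit convex set, with no relaxation gap (Corollary \ref{cor.dual}). For a non-dispersive obstacle, as in \cite{CMW}, the test can be solved in closed form (see Theorem \ref{thm.explicit}).

\begin{Thm}
Let the obstacle be non-dispersive, and let $D$ contain a boundary layer of $\Omega$. Then $\Lambda$ is attainable if and only if $\omega(\Lambda-\Lambda_b)$ is a Herglotz function of $\omega$ which obeys the reality principle and annihilates constants. The approximation is uniform on any real frequency interval to which $\Lambda$ extends continuously.
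\end{Thm}

For dielectric cloaks the necessity is due to \cite[Sec.\ 7.1]{CMW}. The sufficiency shows that, in the class of all passive media, every limitation on the response follows from this one property. It also produces cloaks. In a dielectric host with DtN map $\Lambda_h$, an object can be made arbitrarily close to invisible on a band if and only if $\Lambda_b\le\Lambda_h$ (Corollary \ref{cor.host}). It was known that a host can relax causality limits, see \cite{Sri}; the corollary says exactly when it removes them. The same example shows that our theorems fail for reciprocal cloaks without magnetoelectric coupling (Proposition \ref{pro.nochiral}).

The proofs combine three tools.
\begin{itemize}
\item[i)] Nevanlinna--Pick interpolation turns data that pass the test into a passive, but nonlocal, constitutive law on $D$.
\item[ii)] That law is synthesized by a network whose nodes carry an electric and a magnetic potential. We adapt reactance extraction \cite{YT}, using chiral edges as gyrators and no transformers.
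\item[iii)] The network is built from thin tubes of small capacity, which do not disturb the ambient field. This follows the strategy of \cite{CES1,CES2}. Our estimates hold in operator norm, for non-symmetric dispersive laws, and up to real frequencies.
\end{itemize}

The results are quasistatic, and the contrast of the cloaks grows with the accuracy. For dispersive obstacles we prove sufficiency only at non-real frequencies. We do not characterize the smaller class of purely dielectric cloaks.

\subsection{Outline of the paper}

Sec.\ \ref{sec.prelim} fixes the notation and Sec.\ \ref{sec.form} formulates the problem. Networks are synthesized in Sec.\ \ref{sec.net} and converted into materials in Sec.\ \ref{sec.real}. Sec.\ \ref{sec.main} proves the general characterization. Sec.\ \ref{sec.nondisp} treats non-dispersive obstacles and cloaking in a host. Two auxiliary lemmas are proved in Appendix \ref{sec.app}.

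\section{Preliminaries}\label{sec.prelim}

\subsection{Notations and conventions}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain, and
\[
\HH=H^1(\Omega)^2,\qquad \HH_0=H^1_0(\Omega)^2,\qquad \XX=H^{1/2}(\partial\Omega)^2 .
\]
The antidual of $\XX$ is $\XX^*$. Pairings $\la\cdot,\cdot\ra$ are linear in the first argument. For $h\in\XX^*$ and $V\in\HH$, the number $\la h,V\ra$ is computed on the trace of $V$. We put $\re A=(A+A^*)/2$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

Every field has an electric and a magnetic component. Let $\Sigma$ be the map that changes the sign of the magnetic one. For a matrix, an operator or a form $A$, define $A^\Sigma=\Sigma A^\top\Sigma$, that is,
\[
\la A^\Sigma f,g\ra=\la A\Sigma\bar g,\Sigma\bar f\ra .
\]
We call $A$ \emph{reciprocal} if $A^\Sigma=A$. A form $b$ is \emph{coercive} on a Hilbert space if $|b(V,V)|\ge c\|V\|^2$ with $c>0$. The Lax--Milgram lemma then applies on every closed subspace.

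\subsection{A review of some properties of Herglotz functions}

We use the Laplace variable $s=-\ii\omega$, which maps the upper half-plane onto $\Pi=\{\re s>0\}$. A matrix- or operator-valued function $Y$ on $\Pi$ is \emph{real} if $Y(\bar s)=\overline{Y(s)}$. It is \emph{positive-real} if it is real and analytic and $\re Y\ge0$. Thus $sM$ is positive-real exactly when $\omega M$ is a Herglotz function obeying the reality principle.

A positive-real matrix function has the representation \cite{GT}
\begin{equation}\label{eq.rep}
Y(s)=G+\int_{\R\cup\{\infty\}}\frac{1+\ii s\xi}{s+\ii\xi}\,d\nu(\xi),
\end{equation}
where $G^*=-G$, $\nu$ is a finite positive semidefinite matrix measure, and the integrand equals $s$ at $\xi=\infty$. It follows that, for all $s_k\in\Pi$ and all vectors $x_k$,
\begin{equation}\label{eq.pickpos}
\left[\frac{\la Y(s_k)x_k,x_l\ra+\la x_k,Y(s_l)x_l\ra}{s_k+\bar s_l}\right]_{k,l}\ge0 .
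\end{equation}
We need the tangential Nevanlinna--Pick theorem in the following form \cite{RR,FF}.

\begin{Thm}\label{thm.NP}
Let finitely many points $s_k\in\Pi$, not necessarily distinct, and vectors $p_k,q_k\in\C^n$ satisfy
\[
\left[\frac{\la p_k,p_l\ra-\la q_k,q_l\ra}{s_k+\bar s_l}\right]_{k,l}\ge0 .
\]
Then there is an analytic matrix function $S$ on $\Pi$ with $\|S\|\le1$ and $S(s_k)p_k=q_k$ for all $k$.
\end{Thm}

\section{Formulation of the problem}\label{sec.form}

\subsection{Setting and main assumptions}

In the quasistatic regime $({\bf E},{\bf H})=-\nabla U$, where $U=(u,v)$ is the pair of electric and magnetic potentials. A local linear medium is a $6\times6$ matrix $M(x,s)$ with $({\bf D},{\bf B})=M({\bf E},{\bf H})$, and the field equation is $\nabla\cdot M\nabla U=0$. Units are chosen so that $M=I$ in the vacuum. The diagonal blocks of $M$ are the permittivity and the permeability, and the other two blocks are the magnetoelectric coupling.

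Fix a nonempty connected open set $D\subset\Omega$. We write $M=M_b+\chi$, where $M_b$ describes the \emph{bare body} (obstacle and vacuum) and $\chi$ is the \emph{cloak}. Both are measurable in $x$, and bounded uniformly in $x$ and locally uniformly in $s\in\Pi$.
\begin{itemize}
\item[H1] {\bf Passive bare body:} $sM_b(x,s)$ is positive-real for a.e.\ $x$, with $\re(sM_b)\ge c_0\re s$ for some $c_0>0$. Moreover, $M_b=I$ on $D$.
\item[H2] {\bf Passive cloak:} $s\chi(x,s)$ is positive-real for a.e.\ $x$, and $\chi=0$ outside $D$.
\end{itemize}
By \eqref{eq.rep}, H2 holds for every passive medium in $D$ that tends to the vacuum at high frequency. In particular it holds for the cloaks of \cite{CMW}.

A cloak is \emph{simple} if $\chi=\chi_0(x,s)\otimes I_3$, where the $2\times2$ matrix $\chi_0$ takes finitely many values in $x$, each a rational function of $s$ that vanishes at infinity. A reciprocal simple cloak is made of finitely many homogeneous isotropic chiral materials. The \emph{volume} of a cloak is the measure of the set where $\chi\ne0$.

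\subsection{Mathematical formulation}

Put
\[
a_s(U,V)=\int_\Omega\la sM_b\nabla U,\nabla V\ra\,dx .
\]
Let $b_s$ be a bounded form on $\HH$ that is coercive on $\HH_0$. For $f\in\XX$ there is a unique $U\in\HH$ with trace $f$ such that $b_s(U,V)=0$ for all $V\in\HH_0$. The DtN map $\Lambda(s):\XX\to\XX^*$ of $b_s$ is defined by
\[
s\la\Lambda(s)f,V\ra=b_s(U,V),\qquad V\in\HH .
\]
The same definition applies with $\HH$ replaced by a closed subspace containing an extension of every $f$. We write $\Lambda_b$ for the DtN map of $a_s$, and $\Lambda_\chi$ for that of $a_s(U,V)+\int_D\la s\chi\nabla U,\nabla V\ra$.

\begin{Def}
A function $\Lambda:\Pi\to\mathcal L(\XX,\XX^*)$ is \emph{attainable} if, for every $\epsilon>0$ and every finite family $(s_k,f_k,g_k)$ in $\Pi\times\XX\times\XX$, some cloak $\chi$ satisfies
\[
|\la(\Lambda_\chi(s_k)-\Lambda(s_k))f_k,g_k\ra|<\epsilon\quad\text{for all }k.
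\]
\end{Def}

Complex frequencies encode Lorentzian averages over real ones \cite{Has}. Moreover, convergence on a real interval forces convergence in $\Pi$ (Lemma \ref{lem.band}). Necessary conditions for attainability therefore constrain the response on every band.

A compact set $K$ is \emph{admissible} if $K\subset\Pi$, or if $M_b$ is independent of $s$ and $K\subset\overline\Pi\setminus\{0\}$. In the second case $M_b$ is real, symmetric and uniformly positive definite, and $K$ may be a \emph{band} $\{-\ii\omega:\omega_-\le\omega\le\omega_+\}$ with $0<\omega_-<\omega_+$. In both cases, for each $s\in K$ there are unimodular numbers $\zeta$, arbitrarily close to $1$, such that
\begin{equation}\label{eq.zeta}
\re(\zeta s)>0,\qquad \re\big(\zeta a_s(V,V)\big)\ge c_\zeta\|\nabla V\|_{L^2}^2\quad\text{with }c_\zeta>0 .
\end{equation}

\section{Synthesis by networks with two potentials}\label{sec.net}

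A \emph{network} is a finite connected graph without loops, possibly with multiple edges. The nodes $0,\dots,N$ are its \emph{terminals}, and the others are \emph{hidden}. Each node $a$ carries a potential $U_a=(u_a,v_a)\in\C^2$. Each edge $e=(a,b)$ has an admittance
\begin{equation}\label{eq.edge}
y_e(s)=(s+\gamma)A_e+g_eJ,
\end{equation}
where $\gamma>0$, $g_e\in\R$, and $A_e$ is a real positive definite $2\times2$ matrix. Thus $\re y_e>0$ on $\overline\Pi$, and $y_e$ is reciprocal when $A_e$ is diagonal. The \emph{response} of the network is the matrix obtained from the form
\[
\sum_{e=(a,b)}\la y_e(s)(U_b-U_a),V_b-V_a\ra
\]
by eliminating the hidden potentials, that is, its Schur complement on the terminals.

\begin{Lem}\label{lem.synth}
Let $K\subset\overline\Pi$ be compact. Let $Y$ be a positive-real matrix function acting on $(U_0,\dots,U_N)$, continuous on $\Pi\cup K$, which vanishes on the vectors with $U_0=\dots=U_N$. Then $Y$ is a uniform limit on $K$ of responses of networks. If $Y$ is reciprocal, all $A_e$ can be taken diagonal.
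\end{Lem}

\begin{proof}
A matrix with nonnegative real part has the same kernel as its adjoint. Hence $Y$ can be viewed as a positive-real matrix acting on the $2N$ scalar components of the differences $U_j-U_0$. Since $Y(s+\gamma)\to Y(s)$ uniformly on $K$ as $\gamma\to0$, it is enough to approximate $Y$ on compact subsets of $\Pi$ with edges $sA_e+g_eJ$, and then to replace $s$ by $s+\gamma$.

\step{Step 1: Reduction to a lossless rational function.}
Approximate $\nu$ in \eqref{eq.rep} by finitely many rank-one masses at finite points, and use
\[
\frac{1+\ii s\xi}{s+\ii\xi}=\ii\xi+\frac{1+\xi^2}{s+\ii\xi}.
\]
The approximants are sums of an anti-Hermitian constant and terms $qq^*/(s+\ii\xi)$. Since $Y$ is real, we may average them with their reflections $s\mapsto\overline{Y(\bar s)}$. If $P$ is the real matrix whose two columns are the real and imaginary parts of $q$, then $qq^*=P(I-\ii J)P^\top$, and so
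\[
\frac12\Big(\frac{qq^*}{s+\ii\xi}+\frac{\bar qq^\top}{s-\ii\xi}\Big)=P(sI+\xi J)^{-1}P^\top .
\]
We may therefore assume that
\begin{equation}\label{eq.lossless}
Y(s)=G+\sum_kP_k(sI+\xi_kJ)^{-1}P_k^\top,
\end{equation}
with $G$ real antisymmetric and $P_k$ real.

If $Y$ is reciprocal, we also average \eqref{eq.lossless} with its image under $A\mapsto A^\Sigma$. Then $G$ couples only electric with magnetic components. Let $\sigma=\operatorname{diag}(1,-1)$, $y=(sI+\xi J)^{-1}$ and $P_\pm=(P\pm\Sigma P\sigma)/2$. Since $y^\top=\sigma y\sigma$ and $JyJ^\top=y$, the term $PyP^\top$ is replaced by
\[
P_-yP_-^\top+(P_+J)y(P_+J)^\top .
\]
Both $P_-$ and $P_+J$ satisfy $\Sigma P=-P\sigma$. So in the reciprocal case we may assume that the first column of each $P_k$ is purely magnetic and the second purely electric.

\step{Step 2: Reduction to elementary gyrators.}
For each $k$ add a hidden node. Let $w$ list the scalar components of $U_a-U_0$, where $a\neq0$ runs over the terminals and these nodes. Then \eqref{eq.lossless} is the Schur complement of
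\[
\widehat Y(s)=\begin{pmatrix}G&P_1&P_2&\cdots\\-P_1^\top&sI+\xi_1J&0&\\-P_2^\top&0&sI+\xi_2J&\\\vdots&&&\ddots\end{pmatrix}.
\]
The terms $sI$ are realized by edges joining the hidden nodes to the node $0$. The rest of $\widehat Y$ is real and antisymmetric. It is a sum of \emph{elementary gyrators}, each given by a matrix $gJ$ acting on a pair $(w_\alpha,w_\beta)$. In the reciprocal case $w_\alpha$ can be taken electric and $w_\beta$ magnetic.

\step{Step 3: Realization of an elementary gyrator.}
A \emph{$t$-wire}, for $t\in\R^2$, is an edge $(a,b)$ with admittance $\kappa s\,tt^\top$, where $\kappa$ is large. Its \emph{drop} is $t\cdot(U_b-U_a)$.

Suppose that $w_\alpha=u_i-u_0$ and $w_\beta=v_j-v_0$. Add a node $p$, joined to $i$ by a $(1,0)$-wire, to $j$ by a $(0,1)$-wire, and to $0$ by an edge $gJ$. When the two drops vanish we have $U_p-U_0=(w_\alpha,w_\beta)$, so the last edge is the required gyrator.

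In the non-reciprocal case we may first have to change the type of a variable. A new node $p'$, joined to $i$ by a $(1,0)$-wire and to $0$ by a $(1,-1)$-wire, satisfies $v_{p'}-v_0=u_i-u_0$ when the drops vanish. With a $(0,1)$-wire in place of the first one, it satisfies $u_{p'}-u_0=v_i-v_0$.

Each added node is attached to earlier nodes by two wires with independent vectors $t$. Hence $w$ and the drops form a system of coordinates for the potentials modulo constants. In these coordinates the matrix of the network is
\[
\begin{pmatrix}\widehat Y(s)&G_1\\-G_1^\top&\kappa sI+G_2\end{pmatrix},
\]
where $G_1$ and $G_2=-G_2^\top$ are real and independent of $s$ and $\kappa$. The inverse of the last block has norm at most $(\kappa\re s)^{-1}$. As $\kappa\to\infty$, the response therefore tends to \eqref{eq.lossless}, locally uniformly in $\Pi$.

Finally, add $\epsilon sI$ to every edge, and join each terminal $j\ne0$ to the node $0$ by an edge $\epsilon sI$. The graph is then connected and all $A_e$ are positive definite. The response changes arbitrarily little as $\epsilon\to0$. Only the $(1,-1)$-wires have a non-diagonal $A_e$.
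\end{proof}

\section{Realization of nonlocal laws by local media}\label{sec.real}

\subsection{From networks to materials}

Let $B_0,\dots,B_N$ be disjoint closed balls in $D$. For $V\in\HH$, let $\underline V=(V_0,\dots,V_N)$ be the list of its means over these balls. Let $\mathcal V\subset\HH$ be the subspace of fields that are constant on each ball. Given a network with response $Y_{\rm net}$, let $\Lambda_{\rm circ}$ be the DtN map of the form
\begin{equation}\label{eq.circ}
a_s(U,V)+\la Y_{\rm net}(s)\underline U,\underline V\ra\qquad\text{on }\mathcal V .
\end{equation}
This models conducting balls connected by an invisible network. On an admissible set $K$ we can choose $\zeta$ in \eqref{eq.zeta} so that also $\re(\zeta y_e)>0$ for all $e$. Hence \eqref{eq.circ} is coercive on $\mathcal V\cap\HH_0$. By compactness, the constants are uniform on $K$.

\begin{Pro}\label{pro.wires}
Let $K$ be admissible. Then $\Lambda_{\rm circ}$ is a limit in operator norm, uniformly on $K$, of DtN maps of simple cloaks whose volumes tend to $\sum_j|B_j|$. These cloaks are reciprocal if all $A_e$ are diagonal.
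\end{Pro}

\begin{proof}
All estimates below are uniform in $s\in K$ and $\|f\|\le1$.

\step{Step 1: Geometry.}
The set $D\setminus\bigcup_jB_j$ is a connected open subset of $\R^3$. We can thus draw the graph in $D$ with polygonal edges that meet only at common nodes. We place terminal $j$ at the center of $B_j$, and let $B_j$ meet the drawing only along the end segments of the edges incident to $j$.

On each edge $e$ choose a closed segment $I_e$, outside the balls and in the relative interior of a straight piece. Let $T_\delta$ be the open $\delta$-neighborhood of the drawing, and $C_e$ the open cylinder with axis $I_e$ and radius $\delta$. Fix $\delta_0$ so small that $\overline{T_{\delta_0}}\subset D$ and that the following holds for $\delta\le\delta_0$. Removing the closed cylinders from $T_\delta\cup\bigcup_j\operatorname{int}B_j$ leaves exactly one connected open set $S_a$ for each node $a$, and $C_e$ joins $S_a$ to $S_b$ when $e=(a,b)$.

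For a hidden node $a$, let $V_a$ be the mean of $V$ over $S_a$. Let $V_{e,a}$ be the mean of $V$ over the end face of $C_e$ adjacent to $S_a$. Each $S_a$ is a connected finite union of convex open sets. The Poincar\'e and trace inequalities therefore give, for every node,
\begin{equation}\label{eq.poincare}
|V_{e,a}-V_a|\le C_\delta\|\nabla V\|_{L^2(S_a)} .
\end{equation}

\step{Step 2: The material.}
Choose $\kappa\ge\delta^{-2}(1+C_\delta)^2$ and put
\[
s\chi=\kappa sI\ \text{ on }\bigcup_aS_a,\qquad
s\chi=\frac{|I_e|}{\pi\delta^2}\,y_e(s)\otimes I_3\ \text{ on }C_e,\qquad \chi=0\ \text{ elsewhere}.
\]
Let $b^\delta_s$ be the form of $M_b+\chi$, and define
\[
\|V\|_\delta^2=\|V\|_\HH^2+\kappa\sum_a\|\nabla V\|^2_{L^2(S_a)}+\delta^{-2}\sum_e\|\nabla V\|^2_{L^2(C_e)} .
\]
With $\zeta$ as above, we obtain $|b^\delta_s(V,V)|\ge c\|V\|_\delta^2$ on $\HH_0$, where $c$ does not depend on $\delta$ or $\kappa$.

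\step{Step 3: A trial field.}
Let $U\in\mathcal V$ solve the problem \eqref{eq.circ} with trace $f$, and let $U_a$ be the resulting potentials at all nodes. They are uniformly bounded, and
\begin{equation}\label{eq.kirch}
a_s(U,V)+\sum_{e=(a,b)}\la y_e(U_b-U_a),V_b-V_a\ra=0
\end{equation}
for all $V\in\mathcal V\cap\HH_0$ and arbitrary values $V_a$ at the hidden nodes. The field $U$ is harmonic in $D\setminus\bigcup_jB_j$ and constant on each ball. By elliptic regularity it is uniformly bounded in $W^{1,\infty}(T_{\delta_0})$.

Define $\widetilde U$ on $T_{\delta_0}$ as follows. It equals $U_a$ on the part attached to the node $a$, and it interpolates affinely in the axial variable on each cylinder. It is also uniformly bounded in $W^{1,\infty}(T_{\delta_0})$. With $d$ the distance to the drawing, put
\[
\eta_\delta=\min\Big\{1,\frac{\log_+(\sqrt\delta/d)}{\log(1/\sqrt\delta)}\Big\},\qquad U^\delta=U+\eta_\delta(\widetilde U-U),\qquad\delta<\delta_0^2 .
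\]
Since $|T_r|=O(r^2)$, we have $\|\eta_\delta\|_{H^1}^2=O(1/|\log\delta|)$. Hence $U^\delta-U\to0$ in $\HH_0$. By construction $U^\delta$ is constant on each $S_a$ and equals $\widetilde U$ on each $C_e$.

\step{Step 4: The residual.}
Integrating along the cylinders gives, for $V\in\HH_0$,
\begin{equation}\label{eq.resid}
b^\delta_s(U^\delta,V)=a_s(U^\delta,V)+\sum_{e=(a,b)}\la y_e(U_b-U_a),V_{e,b}-V_{e,a}\ra .
\end{equation}
By \eqref{eq.poincare}, $|V_{e,a}-V_a|\le\delta\|V\|_\delta$. Extend each function $(V-V_j)|_{B_j}$ to a slightly larger ball by a fixed extension operator and a cutoff, and subtract these extensions from $V$. We obtain $V'\in\mathcal V\cap\HH_0$ with $\underline{V'}=\underline V$ and
\[
\|V-V'\|_\HH\le C\sum_j\|\nabla V\|_{L^2(B_j)}\le C\delta\|V\|_\delta .
\]
Subtract from \eqref{eq.resid} the identity \eqref{eq.kirch}, written for $V'$ and the means $V_a$. This gives $|b^\delta_s(U^\delta,V)|\le o(1)\|V\|_\delta$.

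Let $W$ be the exact solution for $M_b+\chi$ with trace $f$. Taking $V=W-U^\delta$ and using coercivity, we find $\|W-U^\delta\|_\delta\to0$. Hence $W-U\to0$ in $\HH$. Every $g\in\XX$ has an extension $V_g$, with $\|V_g\|_\HH\le C\|g\|$, that vanishes on $T_{\delta_0}$ and on the balls. Thus
\[
s\la(\Lambda_\chi-\Lambda_{\rm circ})f,g\ra=a_s(W-U,V_g),
\]
which proves the convergence in norm.

\step{Step 5: High-frequency behavior.}
For fixed $\delta$ and $\kappa$, replace the function $s\chi(x,s)$ by its value at $s/(1+\tau s)$, where $\tau>0$. The new function is rational, positive-real and bounded at infinity, so the new cloak is simple. As $\tau\to0$ the coefficients converge uniformly on $\Omega\times K$. Coercivity is therefore preserved, and the DtN maps converge in norm.
\end{proof}

\subsection{From nonlocal laws to networks}

A \emph{probe} is a map $\ell:\HH\to\C^{2n}$ of the form $\ell(u,v)=(\ell_1u,\dots,\ell_nu,\ell_1v,\dots,\ell_nv)$. Here the $\ell_i$ are real continuous linear functionals on $H^1(\Omega)$ that vanish on every function constant on $D$. A \emph{nonlocal law} consists of a probe $\ell$ and a positive-real $2n\times2n$ matrix function $Z$. We denote by $\Lambda^Z$ the DtN map of
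\begin{equation}\label{eq.nonlocal}
b_s(U,V)=a_s(U,V)+\la Z(s)\ell U,\ell V\ra .
\end{equation}
This form is coercive on $\HH_0$ for every $s\in\Pi$.

\begin{Pro}\label{pro.nonlocal}
Let $K$ be admissible. Assume that $Z$ is continuous on $\Pi\cup K$ and that \eqref{eq.nonlocal} is coercive on $\HH_0$, uniformly on $K$. Then $\Lambda^Z$ is a limit in operator norm, uniformly on $K$, of DtN maps of simple cloaks whose volumes tend to zero. These cloaks are reciprocal if $Z$ is.
\end{Pro}

\begin{proof}
A small perturbation of the form changes its DtN map little in norm. By Lemma \ref{lem.sensors}(i), we may therefore assume that $\ell_iv=\int\rho_iv$, with $\rho_i\in C_c^\infty(D)$ real and of zero mean. Fix a compact neighborhood $D'\subset D$ of their supports. The constants below do not depend on the number $\epsilon$ introduced next.

Let $U$ solve the problem \eqref{eq.nonlocal} with $\|f\|\le1$. In $D$, each component of $\Delta U$ is a linear combination of the $\rho_i$ with bounded coefficients. Hence $\|\nabla U\|_{L^\infty(D')}\le C$.

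Given $\epsilon>0$, Lemma \ref{lem.sensors}(ii) provides balls $B_j\subset D'$ of total volume less than $\epsilon$, and a real matrix $r$, such that $|\ell V-r\underline V|\le C\epsilon\|V\|_\HH$. The matrix $r$ acts in the same way on both components and annihilates constants. The lemma also provides $\widehat U\in\mathcal V$, with trace $f$, such that $\|\widehat U-U\|_\HH\le C\epsilon$.

Apply Lemma \ref{lem.synth} to $Y=r^\top Zr$, which is reciprocal if $Z$ is. We obtain a network for which the form $b'_s$ in \eqref{eq.circ} satisfies
\[
|b'_s(W,V)-b_s(W,V)|\le C\epsilon\|W\|_\HH\|V\|_\HH,\qquad W,V\in\HH,\ s\in K .
\]
For small $\epsilon$, the coercivity constant of $b'_s$ is at least half that of $b_s$. Let $U'\in\mathcal V$ be the solution for $b_s'$. With $V=U'-\widehat U\in\mathcal V\cap\HH_0$ we have
\[
-b'_s(V,V)=b'_s(\widehat U-U,V)+(b'_s-b_s)(U,V).
\]
It follows that $\|U'-U\|_\HH\le C\epsilon$. Testing with extensions of the boundary data that vanish on $D'$ gives $\|\Lambda_{\rm circ}-\Lambda^Z\|\le C\epsilon$ on $K$. Proposition \ref{pro.wires} completes the proof.
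\end{proof}

\section{Characterization for an arbitrary passive obstacle}\label{sec.main}

\subsection{The Pick test}

A \emph{list} is a finite family of triples $(s_k,f_k,h_k)\in\Pi\times\XX\times\XX^*$. One should think of $h_k$ as a candidate for $s_k\Lambda(s_k)f_k$. The list is \emph{symmetric} if it is closed under complex conjugation. For fields $U=(U_k)$ in $\HH$, define the Hermitian matrices
\[
\mathcal P_{kl}=\frac{\la h_k,f_l\ra+\overline{\la h_l,f_k\ra}}{s_k+\bar s_l},\qquad
\mathcal W_{kl}(U)=\frac{a_{s_k}(U_k,U_l)+\overline{a_{s_l}(U_l,U_k)}}{s_k+\bar s_l}.
\]

\begin{Def}\label{def.pick}
A list \emph{passes the Pick test} if there are fields $U_k\in\HH$ such that
\begin{itemize}
\item[(P1)] $U_k$ has trace $f_k$, and $a_{s_k}(U_k,V)=\la h_k,V\ra$ for every $V\in\HH$ that is constant on $D$;
\item[(P2)] $\mathcal W(U)\le\mathcal P$.
\end{itemize}
A function $\Lambda$ passes the test if every list of the form $(s_k,f_k,s_k\Lambda(s_k)f_k)$ does.
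\end{Def}

Condition (P1) says that the field equations hold outside the cloak. Condition (P2) is an energy balance for the signal $\sum_kc_kf_ke^{s_kt}$, $t<0$. The sum $\sum c_k\bar c_l\mathcal P_{kl}$ is twice the energy supplied by the observer, and $\sum c_k\bar c_l\mathcal W_{kl}$ is twice the energy taken up by the bare body.

By H1 and \eqref{eq.pickpos}, the map $U\mapsto\sum c_k\bar c_l\mathcal W_{kl}(U)$ is a continuous nonnegative quadratic form for every $c$. It is therefore convex and weakly lower semicontinuous. Moreover,
\begin{equation}\label{eq.diag}
\mathcal W_{kk}(U)\ge c_0\|\nabla U_k\|_{L^2}^2 .
\end{equation}
In particular, for fixed $(s_k,f_k)$, conditions (P1) and (P2) define a convex set of pairs $(h,U)$.

\subsection{The main theorem}

\begin{Thm}\label{thm.main}
Assume \textnormal{H1}.
\begin{enumerate}
\item For every cloak $\chi$, the function $\Lambda_\chi$ passes the Pick test.
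\item If a symmetric list passes the test, there are simple cloaks $\chi_n$, with volumes tending to zero, such that $s_k\la\Lambda_{\chi_n}(s_k)f_k,f_l\ra\to\la h_k,f_l\ra$ for all $k$ and $l$.
\item A function $\Lambda$ is attainable if and only if it is real and passes the test. It is then attainable by simple cloaks of arbitrarily small volume. The set of attainable functions is convex.
\item If $M_b$ and $\Lambda$ are reciprocal, the simple cloaks in assertion 3 can be taken reciprocal.
\end{enumerate}
\end{Thm}

\begin{proof}
For a list and fields $U_k$ with traces $f_k$, put $R_k(V)=\la h_k,V\ra-a_{s_k}(U_k,V)$. Then (P1) says that $R_k$ vanishes on fields constant on $D$, and
\begin{equation}\label{eq.PW}
\mathcal P_{kl}-\mathcal W_{kl}(U)=\frac{R_k(U_l)+\overline{R_l(U_k)}}{s_k+\bar s_l}.
\end{equation}

\step{Step 1: Proof of assertion 1.}
Let $U_k$ be the solutions in the presence of the cloak. Then
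\[
R_k(V)=\int_D\la s_k\chi(x,s_k)\nabla U_k,\nabla V\ra\,dx .
\]
This gives (P1). Condition (P2) follows from \eqref{eq.PW} by applying \eqref{eq.pickpos} at each point $x$.

\step{Step 2: Construction of a nonlocal law.}
Let a symmetric list pass the test with fields $U_k$. Let $k^*$ be the index of the triple conjugate to the $k$-th one. Since $M_b$ is real, the fields $\overline{U_{k^*}}$ also satisfy (P1) and (P2). By convexity we may average the two families and assume that $U_{k^*}=\overline{U_k}$.

Each $R_k$ consists of two scalar antilinear functionals. Take a real basis $\ell_1,\dots,\ell_n$ of the span of their real and imaginary parts. (If all $R_k$ vanish, take $\chi=0$.) By (P1) this basis defines a probe $\ell$, and $R_k(V)=\la y_k,\ell V\ra$ for unique vectors $y_k\in\C^{2n}$. Put
\[
x_k=\ell U_k,\qquad p_k=x_k+y_k,\qquad q_k=x_k-y_k .
\]
Then $\la p_k,p_l\ra-\la q_k,q_l\ra=2(\la y_k,x_l\ra+\la x_k,y_l\ra)$. By \eqref{eq.PW} and (P2), Theorem \ref{thm.NP} provides an analytic $S$ with $\|S\|\le1$ and $S(s_k)p_k=q_k$. The function $\overline{S(\bar s)}$ has the same properties. After averaging, $S$ is real.

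For $0<r<1$ the function $Z_r=(I-rS)(I+rS)^{-1}$ is positive-real, and
\[
Z_r(s_k)x_k^r=y_k^r,\qquad\text{where } x_k^r=x_k-\tfrac{1-r}2q_k,\quad y_k^r=y_k+\tfrac{1-r}2q_k .
\]
If $d=(I+rS)w$ and $j=Z_rd=(I-rS)w$, then $|j|\le2|w|$, and so
\begin{equation}\label{eq.Zr}
\re\la j,d\ra=|w|^2-r^2|Sw|^2\ge\tfrac{1-r}4|j|^2 .
\end{equation}

\step{Step 3: Proof of assertion 2.}
The matrices $Z_r$ need not stay bounded as $r\to1$, so we estimate the response directly. Fix $k$. Let $W$ solve the problem \eqref{eq.nonlocal} with $Z=Z_r$, $s=s_k$ and trace $f_k$. Put
\[
e=W-U_k\in\HH_0,\qquad d=\ell W-x_k^r,\qquad j=Z_r(s_k)d .
\]
For every $V\in\HH$,
\begin{equation}\label{eq.error}
\la s_k\Lambda^{Z_r}(s_k)f_k-h_k,V\ra=a_{s_k}(e,V)+\la j+y_k^r-y_k,\ell V\ra .
\end{equation}
The left side vanishes for $V=e$, and $\ell e=d+x_k^r-x_k$. Taking real parts gives
\[
c\|e\|_\HH^2+\re\la j,d\ra\le C(1-r)\big(|j|+\|e\|_\HH\big).
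\]
With \eqref{eq.Zr} and Young's inequality, this yields
\[
\|e\|_\HH^2+\re\la j,d\ra=O(1-r),\qquad |j|=O(1).
\]
In particular $d\to0$.

Now apply \eqref{eq.pickpos} to $Z_r$ and the two pairs $(s_k,d)$ and $(s_l,x_l^r)$. We obtain
\[
|\la j,x_l^r\ra+\la d,y_l^r\ra|^2\le C\,\re\la j,d\ra\,\re\la y_l^r,x_l^r\ra\longrightarrow0 .
\]
Hence $\la j,x_l\ra\to0$. Taking $V=U_l$ in \eqref{eq.error} shows that $s_k\la\Lambda^{Z_r}(s_k)f_k,f_l\ra\to\la h_k,f_l\ra$. Proposition \ref{pro.nonlocal}, with $K=\{s_k\}_k$, replaces each $Z_r$ by a simple cloak.

\step{Step 4: Proof of assertion 3.}
Let $\Lambda$ be real and pass the test. To approximate finitely many numbers $\la\Lambda(s)f,g\ra$, apply assertion 2 to a list containing the pairs $(s,f)$, $(s,g)$ and their conjugates.

Conversely, let $\Lambda$ be attainable. There is a net of cloaks $\chi_\alpha$ such that $\Lambda_{\chi_\alpha}(s)\to\Lambda(s)$ in the weak operator topology for every $s$. Thus $\Lambda$ is real. Fix $(s_k,f_k)$, and let $U_k^\alpha$ be the fields of Step 1. The matrices $\mathcal P^\alpha$ converge, so by (P2) and \eqref{eq.diag} these fields are eventually bounded. A subnet converges weakly. Condition (P1) passes to the limit because it is linear, and (P2) by lower semicontinuity.

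The attainable set is convex because (P1) and (P2) are convex conditions on $(h,U)$.

\step{Step 5: Proof of assertion 4.}
For any nonlocal law $Z$, the function $Z^\Sigma$ is positive-real. Since $M_b$ is reciprocal, $\Lambda^{Z^\Sigma}=(\Lambda^Z)^\Sigma$. By Step 3 we can choose $Z$ so that $\Lambda^Z$ approximates $\Lambda$ on given triples $(s,f,g)$, and also on the triples $(s,\Sigma\bar g,\Sigma\bar f)$. As $\Lambda$ is reciprocal, $\frac12(\Lambda^Z+\Lambda^{Z^\Sigma})$ then approximates $\Lambda$ on the given triples. By Proposition \ref{pro.nonlocal}, it is enough to realize this mean by a reciprocal nonlocal law.

Put $Z_\pm=\frac12(Z\pm Z^\Sigma)$. For $x\in\C^{2n}$, let $W\in\HH_0$ solve
\begin{equation}\label{eq.copy}
a_s(W,V)+\la Z_+\ell W+Z_-x,\ell V\ra=0,\qquad V\in\HH_0,
\end{equation}
and define $\widetilde Z(s)x=Z_+x+Z_-\ell W$. This function is real and analytic. Adding \eqref{eq.copy} with $V=W$ gives
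\[
\la\widetilde Zx,x\ra=a_s(W,W)+\tfrac12\la Z(x+\ell W),x+\ell W\ra+\tfrac12\la Z^\Sigma(x-\ell W),x-\ell W\ra,
\]
so $\widetilde Z$ is positive-real.

We have $\widetilde Z=Z_+-Z_-\mathcal GZ_-$, where $\mathcal G$ maps $z$ to $\ell W'$ and $W'\in\HH_0$ solves $a_s(W',V)+\la Z_+\ell W',\ell V\ra=\la z,\ell V\ra$ on $\HH_0$. This form is reciprocal, hence so is $\mathcal G$. Since $Z_\pm^\Sigma=\pm Z_\pm$, the law $\widetilde Z$ is reciprocal.

Finally, let $U^1$ and $U^2$ be the solutions for $Z$ and $Z^\Sigma$ with the same trace. Put $U=\frac12(U^1+U^2)$ and $W=\frac12(U^1-U^2)$. Half the difference of their equations is \eqref{eq.copy} with $x=\ell U$. Half their sum then shows that $U$ is the solution for $\widetilde Z$, and that $\Lambda^{\widetilde Z}=\frac12(\Lambda^Z+\Lambda^{Z^\Sigma})$.
\end{proof}

\subsection{Exactness of the convex bounds}

\begin{Cor}\label{cor.dual}
\begin{enumerate}
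\item Fix pairs $(s_k,f_k)$, closed under conjugation, and a continuous real function $\Psi$ of a square matrix. Then
\[
\inf_\chi\Psi\big([s_k\la\Lambda_\chi(s_k)f_k,f_l\ra]\big)=\inf_{(h,U)}\Psi\big([\la h_k,f_l\ra]\big).
\]
The second infimum is over the convex set on which the list is symmetric and \textnormal{(P1)}, \textnormal{(P2)} hold.
\item A list passes the Pick test if and only if, for every positive semidefinite matrix $C$,
\begin{equation}\label{eq.dual}
\sum_{k,l}C_{kl}\mathcal P_{kl}\ \ge\ \inf\Big\{\sum_{k,l}C_{kl}\mathcal W_{kl}(U):U\text{ satisfies \textnormal{(P1)}}\Big\}.
\end{equation}
\end{enumerate}
\end{Cor}

\begin{proof}
The first claim follows from assertions 1 and 2 of Theorem \ref{thm.main}. For the second, (P2) clearly implies \eqref{eq.dual}. Conversely, consider the set of Hermitian matrices $X$ such that $X\ge\mathcal W(U)$ for some $U$ satisfying (P1). It is nonempty by \eqref{eq.dual}, and it is convex. It is closed by \eqref{eq.diag} and lower semicontinuity. If it does not contain $\mathcal P$, a Hermitian matrix $C$ strictly separates $\mathcal P$ from it. The set is stable under the addition of positive semidefinite matrices, so $C\ge0$. This contradicts \eqref{eq.dual}.
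\end{proof}

The right side of \eqref{eq.dual} is the minimum of a quadratic form of the bare body under linear constraints. These inequalities are therefore a complete list of the limitations on passive cloaks.

\section{Non-dispersive obstacles and cloaking on a frequency interval}\label{sec.nondisp}

In this section $M_b$ is independent of $s$, and $D$ contains $\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<d_0\}$ for some $d_0>0$.

\subsection{The Herglotz property is sufficient}

\begin{Thm}\label{thm.explicit}
A function $\Lambda$ is attainable if and only if $Y(s)=s(\Lambda(s)-\Lambda_b)$ is positive-real and annihilates constants.

In that case, let $K\subset\overline\Pi\setminus\{0\}$ be compact, and assume that $\Lambda$ extends strongly continuously to $\Pi\cup K$. Then there are simple cloaks $\chi_n$, with volumes tending to zero, such that
\[
\sup_{s\in K}\|(\Lambda_{\chi_n}(s)-\Lambda(s))f\|_{\XX^*}\to0\qquad\text{for every }f\in\XX .
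\]
They can be taken reciprocal if $Y$ is reciprocal. If $Y$ is compact-valued and norm continuous on $K$, the convergence holds in operator norm, uniformly on $K$.
\end{Thm}

\begin{proof}
\step{Step 1: Necessity.}
Let $U$ and $U^b$ be the solutions with trace $f$, with and without a cloak $\chi$. Since $M_b$ is Hermitian and $U-U^b\in\HH_0$,
\begin{equation}\label{eq.energy}
s\la(\Lambda_\chi(s)-\Lambda_b)f,f\ra=a_s(U-U^b,U-U^b)+\int_D\la s\chi\nabla U,\nabla U\ra\,dx .
\end{equation}
The right side has nonnegative real part. The left side is analytic in $s$, by H1, H2 and coercivity. Analytic functions with nonnegative real part form a normal family, so finite pointwise limits of them are analytic. By polarization, $Y$ is analytic with $\re Y\ge0$ whenever $\Lambda$ is attainable. Reality and the annihilation of constants also pass to the limit.

\step{Step 2: Sufficiency.}
Choose a real orthonormal basis of the orthogonal complement of the constants in $H^{1/2}(\partial\Omega)$. Let $P_n$ be the projection on its first $n$ vectors, acting on both components. Since $\re Y\ge0$, the adjoint of $Y$ also annihilates constants. The operators $Y(s)$ are uniformly bounded on $K$, and each set $\{Y(s)f:s\in K\}$ is compact. Hence $P_n^*Y(s)P_nf\to Y(s)f$ uniformly on $K$. Under the last assumption of the theorem, this convergence holds in norm.

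Let $\ell V$ be the coordinates of $P_n(V|_{\partial\Omega})$. This is a probe, because $D$ contains a boundary layer. We have $\la P_n^*YP_nU,V\ra=\la Z\ell U,\ell V\ra$, where $Z$ is a positive-real matrix function, continuous on $\Pi\cup K$ and reciprocal if $Y$ is. Since $\ell$ vanishes on $\HH_0$, the form \eqref{eq.nonlocal} is uniformly coercive on $K$, and its solutions are those of the bare body. Therefore
\[
\Lambda^Z(s)=\Lambda_b+s^{-1}P_n^*Y(s)P_n .
\]
By Proposition \ref{pro.nonlocal}, some simple cloak of volume less than $1/n$ has a DtN map within $1/n$ of $\Lambda^Z$ on $K$. This proves the convergence. Taking for $K$ any finite subset of $\Pi$ proves attainability.
\end{proof}

\subsection{Broadband invisibility in a host medium}

Let $\Lambda_h$ be the DtN map of $\Omega$ filled with some non-dispersive medium. It may be the host in which the device is embedded, or another object that the device should imitate. We say that the obstacle \emph{can be disguised as $\Lambda_h$} on a band $K$ if there are cloaks, with DtN maps strongly continuous on $\Pi\cup K$, such that $\Lambda_{\chi_n}(s)f\to\Lambda_hf$ uniformly on $K$ for every $f$.

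\begin{Cor}\label{cor.host}
The obstacle can be disguised as $\Lambda_h$ on some band if and only if $\Lambda_b\le\Lambda_h$. It can then be disguised on every band, by simple cloaks. These can be taken reciprocal if both media are reciprocal.
\end{Cor}

\begin{proof}
If $\Lambda_b\le\Lambda_h$, then $s(\Lambda_h-\Lambda_b)$ is positive-real and Theorem \ref{thm.explicit} applies. Conversely, apply Lemma \ref{lem.band} to $s\la\Lambda_{\chi_n}(s)f,f\ra$ and $s\la\Lambda_hf,f\ra$. It gives $\la\Lambda_{\chi_n}(1)f,f\ra\to\la\Lambda_hf,f\ra$. Then \eqref{eq.energy} gives $\la\Lambda_hf,f\ra\ge\la\Lambda_bf,f\ra$.
\end{proof}

For a dielectric obstacle and a vacuum host the inequality fails, and we recover the impossibility result of \cite{CMW}.

As an example, let $\Omega$ be the unit ball. Let the obstacle be the concentric ball of radius $a<1$ and permittivity $\ve>1$, and let $D$ be the shell around it. The host has permittivity $\ve_h$, and all permeabilities equal $1$. Write $\Lambda_0$ for the DtN map of the Laplacian. By separation of variables, the electric part of $\Lambda_b$ acts on spherical harmonics of degree $l\ge1$ as $e_l\Lambda_0$, where
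\[
\frac1{e_l-1}=\frac{a^{-(2l+1)}}{\ve-1}+\frac l{2l+1}\big(a^{-(2l+1)}-1\big).
\]
The right side is strictly increasing in $l$, so $e_1>e_2>\cdots$. The ball can therefore be hidden from all near-field measurements, on any band and to any accuracy, if and only if
\begin{equation}\label{eq.MG}
\ve_h\ \ge\ e_1=1+\frac{3a^3(\ve-1)}{3+(1-a^3)(\ve-1)} .
\end{equation}
This is the Maxwell Garnett permittivity. It is classically the value at which the coated ball is neutral to \emph{uniform} static fields \cite[Chap.\ 7]{Mbook}.

\subsection{Magnetoelectric coupling cannot be omitted}

\begin{Pro}\label{pro.nochiral}
In the example above there is $\tau>0$ with the following property. If $\ve_h<e_1+\tau$, the ball cannot be disguised as the host, on any band, by reciprocal cloaks without magnetoelectric coupling. This holds even if they are anisotropic, inhomogeneous and dispersive.
\end{Pro}

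\begin{proof}
Otherwise, by \eqref{eq.MG}, disguise by such cloaks is possible for a sequence of values $\ve_h$ tending to $e_1$. For these cloaks the electric problem decouples. Let $\ve_b$ be the permittivity of the bare body. Apply Lemma \ref{lem.band} and evaluate at $s=1$. We obtain real symmetric matrix fields $\chi_n\ge0$ such that the DtN maps $\Lambda_n$ of $\ve_b+\chi_n$ satisfy
\[
\la\Lambda_nf,f\ra\to e_1\la\Lambda_0f,f\ra\qquad\text{for } f=x_1,\ x_2,\ x_3\ \text{ and }\ f=g:=x_1x_2 .
\]
Let $u^n=(u^n_1,u^n_2,u^n_3)$ and $u^b$ be the solutions with boundary data $(x_1,x_2,x_3)$, with and without $\chi_n$. For these three data the limit above is the energy of the bare body. Hence \eqref{eq.energy} gives
\[
u^n\to u^b\ \text{ in }H^1,\qquad \sum_i\int\chi_n\nabla u_i^n\cdot\nabla u_i^n\to0 .
\]

We have $u^b(x)=\phi(|x|)x/|x|$, where $\phi$ is linear on $[0,a]$ and $\phi(r)=(r-tr^{-2})/(1-t)$ on $[a,1]$, with $0<t<a^3$. Thus $u^b$ is a bi-Lipschitz homeomorphism of $\overline\Omega$ that fixes the boundary. The minimal bare energy for the datum $g$ is $e_2\la\Lambda_0g,g\ra$, and $e_2<e_1$. By density there is $F\in C_c^\infty(\R^3)$, equal to $g$ on $\partial\Omega$, such that
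\[
\int_\Omega\ve_b|\nabla(F\circ u^b)|^2<e_1\la\Lambda_0g,g\ra .
\]
The function $F\circ u^n$ has trace $g$ and tends to $F\circ u^b$ in $H^1$. The Dirichlet principle gives
\[
\la\Lambda_ng,g\ra\le\int_\Omega\ve_b|\nabla(F\circ u^n)|^2+\|\nabla F\|_\infty^2\sum_i\int\chi_n\nabla u_i^n\cdot\nabla u_i^n .
\]
Letting $n\to\infty$ yields $e_1\la\Lambda_0g,g\ra<e_1\la\Lambda_0g,g\ra$, a contradiction.
\end{proof}

For $e_1\le\ve_h<e_1+\tau$, a reciprocal broadband cloak thus exists with isotropic chiral materials, and does not exist without magnetoelectric coupling.

\appendix
\section{Appendix: Auxiliary results}\label{sec.app}

\subsection{Approximation of functionals by means over small balls}

\begin{Lem}\label{lem.sensors}
\begin{itemize}
\item[(i)] Every real continuous linear functional on $H^1(\Omega)$ that vanishes on the functions constant on $D$ is a norm limit of functionals $v\mapsto\int\rho v$, with $\rho\in C_c^\infty(D)$ real and of zero mean.
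\item[(ii)] Let $\rho\in C_c^\infty(D;\R^n)$ have zero mean, let $D'\subset D$ be a compact neighborhood of its support, and let $\epsilon>0$. There are disjoint closed balls $B_j\subset D'$, of total volume less than $\epsilon$, and vectors $r_j\in\R^n$ with zero sum, such that
\[
\Big|\int\rho v-\sum_jr_jv_j\Big|\le\epsilon\|\nabla v\|_{L^2},\qquad v\in H^1(\Omega).
\]
Here $v_j$ is the mean of $v$ over $B_j$. Moreover, for each $u\in H^1(\Omega)$ with $\nabla u\in L^\infty(D')$ there is $\widehat u$, equal to $u$ outside $D'$ and constant on each $B_j$, with $\|\widehat u-u\|_{H^1}\le\epsilon\|\nabla u\|_{L^\infty(D')}$.
\end{itemize}
\end{Lem}

\begin{proof}
A function $v$ satisfies $\int\rho v=0$ for all $\rho$ as in (i) exactly when it is constant on $D$. So (i) follows from the Hahn--Banach theorem and the reflexivity of $H^1(\Omega)$.

For (ii), let $Q_j$ be the cubes of a grid of mesh $h\le1$ that meet the support of $\rho$. They lie in $D'$ when $h$ is small. Let $B_j$ be the ball of radius $\theta h$, with $\theta<1/4$, at the center $c_j$ of $Q_j$. Put $r_j=\int_{Q_j}\rho$. By scaling and the Poincar\'e inequality, $\|v-v_j\|_{L^2(Q_j)}\le C_\theta h\|\nabla v\|_{L^2(Q_j)}$. Hence
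\[
\Big|\int\rho v-\sum_jr_jv_j\Big|=\Big|\sum_j\int_{Q_j}\rho\,(v-v_j)\Big|\le C_\theta h\|\rho\|_{L^2}\|\nabla v\|_{L^2}.
\]
Let $\psi_j$ be a cutoff, equal to $1$ on $B_j$ and supported in the ball of double radius, with $|\nabla\psi_j|\le2/(\theta h)$. Put $\widehat u=u-\sum_j\psi_j\,(u-u(c_j))$. Then $\widehat u-u$ and its gradient are bounded by $C\|\nabla u\|_{L^\infty(D')}$. They vanish outside the doubled balls, whose total volume is at most $C\theta^3$. It remains to choose first $\theta$ and then $h$ small enough.
\end{proof}

\subsection{Convergence on a band implies convergence in the half-plane}

\begin{Lem}\label{lem.band}
Let $F_n$ and $F$ be scalar analytic functions on $\Pi$ with nonnegative real part, continuous on $\Pi\cup K$ for a band $K$. If $F_n\to F$ uniformly on $K$, then $F_n\to F$ pointwise in $\Pi$.
\end{Lem}

\begin{proof}
The functions $\varphi_n=(1+F_n)^{-1}-(1+F)^{-1}$ are analytic and bounded by $2$ in $\Pi$, and $|\varphi_n|\le|F_n-F|$ on $K$. Let $\vartheta>0$ be the harmonic measure of $K$ at $s\in\Pi$. The two-constants theorem gives $|\varphi_n(s)|\le2^{1-\vartheta}\sup_K|\varphi_n|^{\vartheta}$, which tends to zero.
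\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Bel} V. Belevitch. \emph{Classical Network Theory}. Holden-Day, 1968.
\bibitem{BLG} A. Bernland, A. Luger, and M. Gustafsson. Sum rules and constraints on passive systems. \emph{J. Phys. A}, 44:145205, 2011.
\bibitem{CEM} M. Camar-Eddine and G. W. Milton. Non-local interactions in the homogenization closure of thermoelectric functionals. \emph{Asymptot. Anal.}, 41:259--276, 2005.
\bibitem{CES1} M. Camar-Eddine and P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.}, 12:1153--1176, 2002.
\bibitem{CES2} M. Camar-Eddine and P. Seppecher. Determination of the closure of the set of elasticity functionals. \emph{Arch. Ration. Mech. Anal.}, 170:211--245, 2003.
\bibitem{CM} M. Cassier and G. W. Milton. Bounds on Herglotz functions and fundamental limits of broadband passive quasistatic cloaking. \emph{J. Math. Phys.}, 58:071504, 2017.
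\bibitem{CMW} M. Cassier, G. W. Milton, and A. Welters. Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime. arXiv:2601.02169, 2026.
\bibitem{CWM} M. Cassier, A. Welters, and G. W. Milton. Analyticity of the Dirichlet-to-Neumann map for the time-harmonic Maxwell's equations. In \emph{Extending the Theory of Composites to Other Areas of Science}, 2016. arXiv:1512.05838.
\bibitem{Chao} P. Chao, B. Strekha, R. Kuate Defo, S. Molesky, and A. W. Rodriguez. Physical limits in electromagnetism. \emph{Nat. Rev. Phys.}, 4:543--559, 2022.
\bibitem{FF} C. Foias and A. E. Frazho. \emph{The Commutant Lifting Approach to Interpolation Problems}. Birkh\"auser, 1990.
\bibitem{GT} F. Gesztesy and E. Tsekanovskii. On matrix-valued Herglotz functions. \emph{Math. Nachr.}, 218:61--138, 2000.
\bibitem{GMO} F. Guevara Vasquez, G. W. Milton, and D. Onofrei. Complete characterization and synthesis of the response function of elastodynamic networks. \emph{J. Elasticity}, 102:31--54, 2011.
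\bibitem{Has} H. Hashemi, C.-W. Qiu, A. P. McCauley, J. D. Joannopoulos, and S. G. Johnson. Diameter-bandwidth product limitation of isolated-object cloaking. \emph{Phys. Rev. A}, 86:013804, 2012.
\bibitem{Hel} J. W. Helton. Broadbanding: gain equalization directly from data. \emph{IEEE Trans. Circuits Syst.}, 28:1125--1137, 1981.
\bibitem{KM} Z. Kuang and O. D. Miller. Computational bounds to light--matter interactions via local conservation laws. \emph{Phys. Rev. Lett.}, 125:263607, 2020.
\bibitem{Mil} D. A. B. Miller. On perfect cloaking. \emph{Opt. Express}, 14:12457--12466, 2006.
\bibitem{Mbook} G. W. Milton. \emph{The Theory of Composites}. Cambridge University Press, 2002.
\bibitem{MS} G. W. Milton and P. Seppecher. Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency. \emph{Proc. R. Soc. A}, 464:967--986, 2008.
\bibitem{MA} F. Monticone and A. Al\`u. Invisibility exposed: physical bounds on passive cloaking. \emph{Optica}, 3:718--724, 2016.
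\bibitem{PSS} J. B. Pendry, D. Schurig, and D. R. Smith. Controlling electromagnetic fields. \emph{Science}, 312:1780--1782, 2006.
\bibitem{RR} M. Rosenblum and J. Rovnyak. \emph{Hardy Classes and Operator Theory}. Oxford University Press, 1985.
\bibitem{Sri} A. Srivastava. Causality and passivity: from electromagnetism and network theory to metamaterials. arXiv:2008.05546, 2020.
\bibitem{Str} B. Strekha et al. Limitations on bandwidth-integrated passive cloaking. arXiv:2408.00710, 2024.
\bibitem{Tel} B. D. H. Tellegen. The gyrator, a new electric network element. \emph{Philips Res. Rep.}, 3:81--101, 1948.
\bibitem{You} D. C. Youla. A new theory of broad-band matching. \emph{IEEE Trans. Circuit Theory}, 11:30--50, 1964.
\bibitem{YT} D. C. Youla and P. Tissi. $n$-port synthesis via reactance extraction, Part I. \emph{IEEE Int. Conv. Rec.}, 14:183--208, 1966.
\end{thebibliography}

\end{document}
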